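\documentclass[letterpaper, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\DeclareMathOperator{\ordRes}{ordRes}
\DeclareMathOperator{\MinResLoc}{MinResLoc}
\DeclareMathOperator{\Bary}{Bary}
\DeclareMathOperator{\CPA}{CPA}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dep}{dep}
\newcommand{\pberk}{\mathbf{P}^1_K}
\newcommand{\hberk}{\mathbf{H}^1_K}
\newcommand{\zetaG}{\zeta_{\mathrm G}}
\newcommand{\vv}{\vec v}
\newcommand{\vw}{\vec w}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\GFR}{\Gamma_{\mathrm{FR}}}

\begin{document}

\title{Uniform Equidistribution of the Crucial Measures with the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

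\begin{abstract}
Let $\phi$ be a rational map of degree $d\geq 2$ over a complete, algebraically closed, non-Archimedean field. Jacobs proved that Rumely's crucial measures $\nu_{\phi^n}$ tend weakly to the canonical measure $\mu_\phi$. We show that the convergence is uniform over all Berkovich discs, all maps and all fields. On any union of directions at a point the two measures differ by at most $3\lambda^n/(d^n-1)$, where $\lambda=\max(d-1,\sqrt2)$, and this value of $\lambda$ is optimal in every degree. We then describe the asymptotics of the minimal resultant loci of the iterates. They have finitely many limit sets, they are asymptotically periodic when $d$ is odd, and in every degree $d\geq3$ they can fail to converge. The last fact answers a question of Jacobs.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of any characteristic, complete for a nontrivial non-Archimedean absolute value. We write $\pberk$ for its Berkovich projective line and $(\hberk,\rho)$ for the hyperbolic space. To a map $\phi\in K(z)$ of degree $d\geq2$, Rumely \cite{Ru1,Ru2} attached a convex function $\ordRes_\phi$ on $\hberk$, which records the resultants of the conjugates of $\phi$, and a finitely supported probability measure $\nu_\phi$, the crucial measure. The minimum locus $\MinResLoc(\phi)$ of the function is the barycenter of the measure.

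Jacobs \cite[Theorems 2 and 5]{Ja1} showed that $\nu_{\phi^n}$ tends weakly to the canonical measure $\mu_\phi$, with error $O(d^{-n})$ against each piecewise affine test function. Okuyama \cite[Theorem 6]{Ok1} sharpened the constants, and Jacobs \cite{Ja2} treated logarithmic test functions. The constants in these estimates depend on $\phi$ and on the test function, and the estimates do not apply to the indicator function of a disc.

Our main result is a bound that depends only on $d$ and $n$. By a \emph{sector} at $x\in\pberk$ we mean a union of connected components of $\pberk\setminus\{x\}$, with or without the point $x$. Open discs, closed discs and points are all sectors. Put
\[
\lambda_d=\max(d-1,\sqrt2),\qquad \epsilon_n=\frac{3\lambda_d^{\,n}}{d^n-1}.
\]

\begin{thm}\label{thm:main}
For every $\phi\in K(z)$ of degree $d\geq2$, every $n\geq1$ and every sector $S$,
\[
|\nu_{\phi^n}(S)-\mu_\phi(S)|\leq\epsilon_n .
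\]
For every $K$ and $d$ there are a map $\phi$ and a sector $S$ for which the left side is at least $(\lambda_d^{\,n}-1)/(d^n-1)$ for all even $n$. If $d\geq3$, one can take $S$ to be a disc and allow all $n$.
\end{thm}

In particular, the order $d^{-n}$ cannot hold uniformly on sectors. A version adapted to a given map is Theorem~\ref{thm:explicit} below. The main step in the proof is a sharp bound for the local degree of $\phi^n$ along orbits that stay in the convex hull of the Julia set (Proposition~\ref{prop:degree}).

For piecewise affine test functions we obtain two estimates. Here $\Var(f)=\int_\Gamma|f'|$, and $c(x_0)$ is the finite constant defined in \eqref{eq:c}.

\begin{cor}\label{cor:test}
Let $\Gamma\subseteq\hberk$ be a finite subtree, and extend $f\in\CPA(\Gamma)$ to $\pberk$ by retraction. For every $x_0\in\hberk$ and $n\geq1$,
\[
\left|\int f\,d(\nu_{\phi^n}-\mu_\phi)\right|\leq
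\min\left\{\epsilon_n\Var(f),\ \frac1{d^n-1}\int\bigl(c(x_0)+2\rho(x_0,x)\bigr)\,d|\Delta f|(x)\right\}.
\]
\end{cor}

The first bound does not involve $\phi$. The second has the order found by Jacobs. Compared with \cite[Theorem 6]{Ok1}, it has a smaller main term and no term counting the ends of $\Gamma$ (see Section~\ref{sect:formula}).

\medskip
We then turn to the sets $M_n=\MinResLoc(\phi^n)$. Rumely \cite{Ru1} asked how they are related. Jacobs \cite[Theorem 3]{Ja1} showed that they approach the barycenter $\Bary(\mu_\phi)$, which is a point or a segment, and asked whether they converge to a subset of it \cite[Section 5.4]{Ja1}. The sequence is known to be eventually constant for polynomials (Nie and Okuyama \cite{NO}) and for quadratic maps in residue characteristic other than $2$ (Okuyama \cite{Ok3}); see also \cite{JW}. If the barycenter is a point, then $M_n$ converges to it. The next theorem treats the other case in all degrees.

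\begin{thm}\label{thm:bary}
Suppose $\Bary(\mu_\phi)=[A,A']$ with $A\neq A'$. Let $U$ be the open annulus bounded by $A$ and $A'$; it lies in the Fatou set. Let $P_n$ be the retraction of $M_n$ onto $[A,A']$. Then the Hausdorff distance from $M_n$ to $P_n$ tends to $0$, and the following hold.
\begin{itemize}
\item[{[A]}] If the Fatou component containing $U$ is preperiodic, the sequence $(P_n)$ is eventually periodic. This case always occurs when $d$ is odd.
\item[{[B]}] If that component wanders, then for all large $n$ the set $P_n$ is the retraction of $\phi^n(U)$, and it equals $\{A\}$ or $\{A'\}$.
\item[{[C]}] For every $K$ and every $d\geq3$ there is a map of degree $d$ for which $(M_n)$ has no limit in the Hausdorff metric.
\end{itemize}
\end{thm}

Thus $(M_n)$ always has finitely many limit sets, and the answer to Jacobs's question is negative. We do not decide whether a sequence that is not eventually periodic can occur in case [B].

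\subsection{Outline of the Paper}
Section~\ref{sect:notation} collects the results that we quote. In Section~\ref{sect:formula} we compute the exact error in Jacobs's convergence theorem for $\ordRes_{\phi^n}$. Section~\ref{sect:conv} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:test}, and Section~\ref{sect:bary} proves Theorem~\ref{thm:bary}.

\section{Conventions and Notation}\label{sect:notation}

General references are \cite{BR} and \cite{Ben}. We abbreviate $\mu=\mu_\phi$ and $\nu_n=\nu_{\phi^n}$.

\subsection{Discs and Multiplicities}
For a direction $\vv\in T_x$, let $B_x(\vv)$ be the corresponding component of $\pberk\setminus\{x\}$. For $a\neq b$, let
\[
E(a,b)=\{w\in\pberk: b\in[a,w]\}
\]
be the closed disc at $b$ that points away from $a$. When we integrate along an oriented segment, $dt$ is $\rho$-length and $B_t$ is the open disc at $t$ in the forward direction.

Let $\psi\in K(z)$ have degree $D\geq1$, let $x\in\hberk$ and $\vv\in T_x$, and put $B=B_x(\vv)$ and $B'=B_{\psi(x)}(\psi_*\vv)$. There are integers $m=m_\psi(\vv)\geq1$ and $s=s_\psi(\vv)\geq0$, the directional and surplus multiplicities, such that
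\begin{equation}\label{eq:arg}
(\psi^*\delta_z)(B)=s+m\,\one[z\in B']\qquad\text{for all }z\in\pberk .
\end{equation}
So $\psi(B)=B'$ if $s=0$, and $\psi(B)=\pberk$ otherwise. The map $\psi$ is piecewise affine along compact segments of $\hberk$, and it stretches a short segment in the direction $\vv$ by the factor $m$. For every $\vw\in T_{\psi(x)}$,
\begin{equation}\label{eq:sums}
\sum_{\psi_*\vv=\vw}m_\psi(\vv)=\deg_x\psi,\qquad \sum_{\vv\in T_x}s_\psi(\vv)=D-\deg_x\psi .
\end{equation}
These facts are due to Rivera-Letelier and Faber; see \cite[Chapter 9]{BR} and \cite[Section 3]{Fa}.

\subsection{The Canonical Measure}
The support of $\mu$ is the Julia set $\mathcal J$, and $\phi^*\mu=d\mu$. Integrating \eqref{eq:arg} for $\psi=\phi^n$ therefore gives
\begin{equation}\label{eq:mass}
d^n\mu(B)=s+m\,\mu(B').
\end{equation}
The map $\phi$ has potential good reduction exactly when it has a fixed point $\zeta\in\hberk$ of local degree $d$. In that case $\mu=\nu_n=\delta_\zeta$ for all $n$. Otherwise $\mu$ has no atoms \cite[Th\'eor\`eme E]{FRL}. A periodic point in $\hberk$ of local degree at least $2$ lies in $\mathcal J$.

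Let $g(x)=g_\mu(x,x)$ be the diagonal of the normalized Arakelov--Green's function. For $x,y\in\hberk$ put
\begin{equation}\label{eq:c}
\beta(x,y)=\int_{[x,y]}\mu(B_t)\,dt,\qquad c(x)=\sup_{y\in\hberk}\beta(x,y),
\end{equation}
where the segment is oriented from $x$ to $y$. Since $\mu$ has bounded potentials, $c(x)$ is finite. By \cite[Section 5.2]{Ja1},
\begin{equation}\label{eq:g}
g(y)-g(x)=\rho(x,y)-2\beta(x,y),\qquad \partial_{\vv}\,g=1-2\mu(B_x(\vv)).
\end{equation}
The barycenter of a probability measure is the set of points at which every direction has mass at most $1/2$. The set $\Bary(\mu)$ is a point or a closed segment in $\hberk$, and it is the minimum locus of $g$. This is due to Rivera-Letelier; a proof is in \cite[Section 5.2]{Ja1}.

\subsection{The Crucial Measure}
Let $\psi$ have degree $D\geq2$. Let $\GFR$ be the finite tree spanned by its type I fixed points and its repelling type II fixed points. The measure $\nu_\psi$ is carried by type II points of $\GFR$, and a fixed type II point $x$ has mass at least $(\deg_x\psi-1)/(D-1)$ \cite[Definition 8]{Ru2}. Also $\MinResLoc(\psi)=\Bary(\nu_\psi)$ \cite[Theorem 7.1]{Ru2}. The function $\ordRes_\psi$ is convex and piecewise affine.

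For $x\in\hberk$, $\vv\in T_x$ and $B,B'$ as above, put $\dep(\vv)=(\psi^*\delta_x)(B)$. Put $\kappa(\vv)=1$ if $\psi(x)\in B$ or $B'=B$, and $\kappa(\vv)=0$ otherwise. We use three slope formulae. They go back to \cite[Sections 5--6]{Ru2}, and we quote them in Okuyama's form.
\begin{itemize}
\item[(S1)] $\partial_{\vv}\ordRes_\psi=D\bigl(D+1-2\dep(\vv)-2\kappa(\vv)\bigr)$ \cite[(1.4)]{Ok2}.
\item[(S2)] If $x\in\GFR$ and $\vv$ is tangent to $\GFR$, then $\partial_{\vv}\ordRes_\psi=D(D-1)(1-2\nu_\psi(B))$ \cite[Theorem 3(i) and Corollary 2]{Ok1}.
\item[(S3)] If $x\notin\GFR$ and $\vv$ points toward $\GFR$, then $\partial_{\vv}\ordRes_\psi$ is $-D(D-1)$ or $-D(D+1)$ \cite[Theorem 4(iii)]{Ok1}.
\end{itemize}

\section{An Exact Formula for the Functions $\ordRes_{\phi^n}$}\label{sect:formula}

The following identity gives the error term of \cite[Theorem 4]{Ja1} exactly. It is a variant of Okuyama's formula \cite[Theorem 1]{Ok1}, with the canonical measure in place of a base point.

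\begin{thm}\label{thm:formula}
For all $x\in\hberk$ and $n\geq1$,
\[
\frac{\ordRes_{\phi^n}(x)}{d^{2n}-d^n}=g(x)+\frac{2\beta(x,\phi^n(x))}{d^n-1}.
\]
Equivalently,
\begin{equation}\label{eq:formula}
d^{-n}\ordRes_{\phi^n}(x)=d^ng(x)-g(\phi^n(x))+\rho(x,\phi^n(x)).
\end{equation}
Moreover $0\leq\beta(x,\phi^n(x))\leq c(x_0)+\rho(x_0,x)$ for every $x_0\in\hberk$.
\end{thm}

\begin{proof}
The two identities are equivalent by \eqref{eq:g}. The maps $\phi$ and $\phi^n$ have the same canonical measure, so we may take $n=1$. Both sides are $\rho$-continuous and compatible with conjugation, so we may take $x$ to be the Gauss point $\zetaG$.

Let $\Phi$ be a normalized lift of $\phi$. The function $\ell=\log\|\Phi(\cdot)\|-d\log\|\cdot\|$ extends continuously to $\pberk$, is nonpositive, and vanishes at $\zetaG$. Put $u=\sum_{j\geq0}d^{-j-1}\,\ell\circ\phi^j$ and $R=\ordRes_\phi(\zetaG)/(d^2-d)$. The formula for the Green's function in \cite[Theorem 10.21]{BR} reads
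\[
g(y)=\rho(\zetaG,y)+2u(y)+R .
\]
Comparison with \eqref{eq:g} gives $\beta(\zetaG,y)=u(\zetaG)-u(y)$. Since $u\circ\phi=d\cdot u-\ell$, we have $\beta(\zetaG,\phi(\zetaG))=-(d-1)u(\zetaG)$. Hence
\[
g(\zetaG)+\frac{2\beta(\zetaG,\phi(\zetaG))}{d-1}=R,
\]
as required. Finally, $\beta(x,y)\leq\rho(x,x_0)+\beta(x_0,y)$, because $[x,y]\subseteq[x,x_0]\cup[x_0,y]$.
\end{proof}

The proof also shows that $c(\zetaG)\leq\sup(-\ell)/(d-1)$. Now $-\ell(y)=\int\rho(\zetaG,y\wedge_{\zetaG}z)\,d(\phi^*\delta_{\zetaG})(z)$, since both sides have the same Laplacian and vanish at $\zetaG$. So for $x_0$ of type II we have $c(x_0)\leq C_{x_0,\phi}/(d-1)$, where $C_{x_0,\phi}$ is the constant of \cite[Theorem 6]{Ok1}. The main term in that theorem is $2\bigl(C_{x_0,\phi}/(d-1)+\sup_\Gamma\rho(x_0,\cdot)\bigr)|\Delta f|(\pberk)/(d^n-1)$, which justifies the comparison made after Corollary~\ref{cor:test}.

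\section{Uniform Convergence of the Crucial Measures}\label{sect:conv}

Theorem~\ref{thm:main} and Corollary~\ref{cor:test} are trivial in the case of potential good reduction. From now on we assume that $\phi$ does not have potential good reduction.

Let $\Omega$ be the union of the open discs disjoint from $\mathcal J$, and let $\cC=\pberk\setminus\Omega$. Thus $\cC$ is the closed convex hull of $\mathcal J$, and the components of $\Omega$ are open discs. At a point of $\Omega$, the direction toward $\cC$ has $\mu$-mass $1$ and the other directions have mass $0$. By \eqref{eq:mass}, an open disc of mass $0$ maps onto an open disc of mass $0$. Hence $\phi(\Omega)\subseteq\Omega$. Put
\[
L_j=\max\{\deg_x\phi^j: x\in\hberk,\ \phi^j(x)\in\cC\},\qquad L_0=1 .
\]
We will deduce Theorem~\ref{thm:main} from the next two statements.

\begin{thm}\label{thm:explicit}
For every sector $S$ and every $n\geq1$,
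\[
|\nu_n(S)-\mu(S)|\leq\frac1{d^n-1}\Bigl(1+(d-1)\sum_{j=0}^{n-1}L_j\Bigr).
\]
\end{thm}

\begin{prop}\label{prop:degree}
For $j\geq1$ we have $L_j\leq d(d-1)^{j-1}$ if $d\geq3$, and $L_j\leq2^{\lceil j/2\rceil}$ if $d=2$.
\end{prop}

Favre and Rivera-Letelier \cite{FRL,FRL2} study local degrees on the Julia set in connection with atoms and entropy. Proposition~\ref{prop:degree} is a quantitative counterpart of their theorem that $\mu$ has no atoms.

\subsection{The Crucial Mass of a Disc}

\begin{lemma}\label{lem:clamp}
Let $\psi$ have degree $D\geq2$, let $x\in\hberk$ and $\vv\in T_x$, and put $a=\dep(\vv)+\kappa(\vv)-1$. Then $-1\leq a\leq D$ and
\[
(D-1)\,\nu_\psi(B_x(\vv))=\min\{\max\{a,0\},D-1\}.
\]
In particular, $(D-1)\,\nu_\psi(B_x(\vv))\geq(\dep(\vv)-1)^+$.
\end{lemma}

\begin{proof}
Write $B=B_x(\vv)$. By (S1), the slope of $\ordRes_\psi$ in the direction $\vv$ is $D(D-1-2a)$. If $\GFR\subseteq B$, then $\nu_\psi(B)=1$, and (S3) gives $a\in\{D-1,D\}$. If $\GFR\cap B=\emptyset$, then $\nu_\psi(B)=0$, and (S3) applied at nearby points of $B$ gives $a\in\{-1,0\}$. In the remaining case $x\in\GFR$ and $\vv$ is tangent to $\GFR$, so (S2) gives $a=(D-1)\nu_\psi(B)$. The last assertion follows because $\dep(\vv)\leq D$.
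\end{proof}

\subsection{Local Degrees along the Convex Hull}

Seen from a totally ramified point, $\phi$ behaves as a polynomial does when seen from $\infty$.

\begin{lemma}\label{lem:root}
Let $p\in\hberk$ satisfy $\deg_p\phi=d$.
\begin{enumerate}
\item For $z\in\hberk\setminus\{p\}$ we have $\phi(E(p,z))\subseteq E(\phi(p),\phi(z))$.
\item For $w\in\hberk$, the map $\phi$ sends $[p,w]$ homeomorphically onto $[\phi(p),\phi(w)]$. All local degrees and all stretching factors along $[p,w]$ are at least $\deg_w\phi$.
\item If $d\geq3$ and $z,z'\in\hberk$ have local degree at least $d-1$, then $\rho(\phi(z),\phi(z'))\geq2\rho(z,z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\phi^{-1}(\phi(p))=\{p\}$. Let $B=B_z(\vv)$ be a disc that does not contain $p$. Applying \eqref{eq:arg} to $\delta_{\phi(p)}$ gives $s=0$ and $\phi(p)\notin B'$. This proves (1). It also shows that $\deg_w\phi\leq m\leq\deg_z\phi$ for $w\in B$. So as $z$ moves from $p$ to $w$, its image moves away from $\phi(p)$ with speed at least $\deg_w\phi$. This proves (2).

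For (3), let $w=z\wedge_pz'$. By (2), the segments $[w,z]$ and $[w,z']$ map onto segments issuing from $\phi(w)$, with stretching at least $d-1\geq2$. Suppose both are nondegenerate. Their initial directions have multiplicities with sum at least $2d-2>d$, so by \eqref{eq:sums} these directions have distinct images. In every case the lengths of the two images add up to $\rho(\phi(z),\phi(z'))$.
\end{proof}

The next lemma shows that an orbit cannot return to a totally ramified point through points of high degree and remain in $\cC$.

\begin{lemma}\label{lem:return}
Let $x_j=\phi^j(x_0)$ be an orbit in $\hberk$, and suppose that $\phi$ has local degree $d$ at $x_0$ and at $x_k$, where $k\geq1$. Assume either that $k=1$, or that $d\geq3$ and $\deg_{x_j}\phi\geq d-1$ for $0<j<k$. Then $x_{k+1}\in\Omega$.
\end{lemma}

\begin{proof}
Let $\Sigma=[x_0,x_k]$, which may be a point. By Lemma~\ref{lem:root}(2), every point of $\Sigma$ has local degree $d$, and $\phi$ maps $\Sigma$ homeomorphically onto $[x_1,x_{k+1}]$. Retracting $\Sigma$ to $\phi(\Sigma)$ and then applying $(\phi|_\Sigma)^{-1}$ defines a continuous self-map of $\Sigma$. Let $p$ be a fixed point of this map. Then $q=\phi(p)$ is the point of $\phi(\Sigma)$ nearest to $p$. We have $q\neq p$, since $\phi$ does not have potential good reduction. The closed disc $E=E(p,q)$ contains $\phi(\Sigma)$, and hence contains $x_1$.

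Put $q_j=\phi^j(p)$. We claim that
\begin{equation}\label{eq:claim}
q_j\neq p\quad\text{and}\quad\phi^{j-1}(E)\subseteq E(p,q_j)\qquad(1\leq j\leq k).
\end{equation}
This is clear for $j=1$. Suppose it holds up to some $j<k$, so that $d\geq3$. For $1\leq i\leq j$ we have $x_i\in E(p,q_i)$, and Lemma~\ref{lem:root}(2) gives $\deg_{q_i}\phi\geq\deg_{x_i}\phi\geq d-1$. By Lemma~\ref{lem:root}(3),
\[
\rho(q_j,q_{j+1})\geq2^j\rho(p,q)>\rho(p,q).
\]
Lemma~\ref{lem:root}(2) also gives $\rho(p,q_j)\leq\rho(q,q_{j+1})$. If $q_{j+1}$ were in $[p,q]$, we would get
\[
\rho(q_j,q_{j+1})\leq\rho(q_j,p)+\rho(p,q_{j+1})\leq\rho(q,q_{j+1})+\rho(p,q_{j+1})=\rho(p,q),
\]
a contradiction. So $q_{j+1}\notin[p,q]$, and therefore $E(q,q_{j+1})=E(p,q_{j+1})$. Lemma~\ref{lem:root}(1) now gives \eqref{eq:claim} for $j+1$.

Taking $j=k$, we find $x_k\in E(p,q_k)$, so $q_k\in(p,x_k]\subseteq\Sigma$. Hence $q_{k+1}\in\phi(\Sigma)\setminus\{q\}$. Let $V$ be the open disc at $q$ that contains $q_{k+1}$. Then $V\subseteq E$, while \eqref{eq:claim} and Lemma~\ref{lem:root}(1) give
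\[
\phi^k(E)\subseteq E(q,q_{k+1})\subseteq V .
\]
Thus $\phi^k$ maps $V$ into itself, so $V$ lies in the Fatou set and $V\subseteq\Omega$. Finally $x_{k+1}=\phi^k(x_1)\in V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
Let $x_i=\phi^i(x)$ and suppose $x_j\in\cC$. Then $x_0,\dots,x_j\in\cC$, and $\deg_x\phi^j$ is the product of the $j$ numbers $\deg_{x_i}\phi$ with $0\leq i<j$. By Lemma~\ref{lem:return}, no two adjacent factors equal $d$. This settles the case $d=2$. If $d\geq3$, the lemma shows that between any two factors equal to $d$ there is a factor at most $d-2$. So each factor $d$ after the first can be paired with its own factor at most $d-2$. Since $d(d-2)<(d-1)^2$, the product is at most $d(d-1)^{j-1}$.
\end{proof}

\subsection{Proof of Convergence}

We need one more fact, which controls the orbits that leave $\cC$.

\begin{lemma}\label{lem:schwarz}
Let $x\in\hberk$ and $y=\phi^n(x)$. If $y\in\Omega$ and $y\neq x$, then $x$ lies in the direction at $y$ that points toward $\cC$.
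\end{lemma}

\begin{proof}
Let $W$ be the component of $\Omega$ containing $y$, and let $b$ be its boundary point. If the conclusion fails, then $y\in(b,x)$, and so $x\in W$. The set $\phi^n(W)$ is a connected subset of $\Omega$ that meets $W$, so $\phi^n(W)\subseteq W$. By the Schwarz lemma, an analytic self-map of an open disc does not increase the diameters of points. Hence $\rho(b,y)\geq\rho(b,x)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $S$ be a sector at $x$. Neither measure charges type I points, so we may assume $x\in\hberk$. Put $D=d^n$ and $x_j=\phi^j(x)$. For $\vv\in T_x$, let $B_{\vv},B'_{\vv},m_{\vv},s_{\vv}$ and $\dep(\vv)$ refer to the map $\phi^n$, and set
\[
e_{\vv}=(D-1)\bigl(\mu(B_{\vv})-\nu_n(B_{\vv})\bigr).
\]
The signed measure $\mu-\nu_n$ has total mass $0$ and is nonpositive on $\{x\}$. Considering both $S$ and its complement, we get
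\[
(D-1)\,|\nu_n(S)-\mu(S)|\leq\sum_{\vv\in T_x}e_{\vv}^{\,+}.
\]
By Lemma~\ref{lem:clamp},
\begin{equation}\label{eq:excess}
e_{\vv}\leq D\mu(B_{\vv})-(\dep(\vv)-1)^+ .
\end{equation}

Let $N_j=\deg_x\phi^j$, and let $\sigma_j$ be the number of directions at $x$ with positive surplus for $\phi^j$. If $\vv$ is such a direction, then $(\phi^i)_*\vv$ has positive surplus for $\phi$ for some $i<j$. By \eqref{eq:sums}, at most $d-N_{i+1}/N_i$ directions at $x_i$ have positive surplus for $\phi$, and each of them comes from at most $N_i$ directions at $x$. Therefore
\begin{equation}\label{eq:count}
N_j+\sigma_j\leq N_j+\sum_{i<j}(dN_i-N_{i+1})=1+(d-1)\sum_{i<j}N_i .
\end{equation}
Since $\dep(\vv)\geq s_{\vv}$, formulas \eqref{eq:mass} and \eqref{eq:excess} give $e_{\vv}\leq m_{\vv}\,\mu(B'_{\vv})+\one[s_{\vv}>0]$. Summing with \eqref{eq:sums}, we obtain
\begin{equation}\label{eq:first}
\sum_{\vv}e_{\vv}^{\,+}\leq N_n+\sigma_n .
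\end{equation}
There are three cases.

\emph{Case 1: $x_n\in\cC$.} Then $x_i\in\cC$ and $N_i\leq L_i$ for all $i<n$. The theorem follows from \eqref{eq:count} and \eqref{eq:first}.

\emph{Case 2: $x_n\in\Omega$ and $x_n\neq x$.} By Lemma~\ref{lem:schwarz}, $\mu(B'_{\vv})=\one[x\in B'_{\vv}]$ for every $\vv$. Comparing \eqref{eq:arg} with \eqref{eq:mass} gives $\dep(\vv)=D\mu(B_{\vv})$. So \eqref{eq:excess} yields $e_{\vv}\leq\one[\mu(B_{\vv})>0]$.

Let $j\leq n$ be the first index with $x_j\in\Omega$. Exactly one direction at $x_j$ has positive mass. By \eqref{eq:mass} for $\phi^j$, if $\mu(B_{\vv})>0$ then either $\vv$ maps to that direction or $\vv$ has positive surplus for $\phi^j$. There are at most $N_j+\sigma_j$ such $\vv$. As $N_i\leq L_i$ for $i<j$, the theorem follows from \eqref{eq:count}.

\emph{Case 3: $x_n=x\in\Omega$.} The periodic point $x$ is not in $\mathcal J$, so $N_n=1$. A direction with positive surplus has positive mass, so $\sigma_n\leq1$. By \eqref{eq:first} the sum is at most $2\leq1+(d-1)L_0$.
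\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Insert Proposition~\ref{prop:degree} into Theorem~\ref{thm:explicit}. For $d\geq3$,
\[
1+(d-1)\sum_{j<n}L_j\leq\frac d{d-2}\bigl((d-1)^n-1\bigr)\leq3(d-1)^n .
\]
For $d=2$, the left side is at most $3\cdot2^k-2$ if $n=2k$, and at most $4\cdot2^k-2$ if $n=2k+1$. Both numbers are less than $3\cdot2^{n/2}$. The lower bounds are Examples~\ref{ex:poly} and \ref{ex:quad} below.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
Orient $\Gamma$ away from one of its points. Up to an additive constant, $f(z)=\int_\Gamma f'(t)\,\one[z\in B_t]\,dt$. Hence
\[
\int f\,d(\nu_n-\mu)=\int_\Gamma f'(t)\,(\nu_n-\mu)(B_t)\,dt,
\]
and the first bound follows from Theorem~\ref{thm:main}.

For the second, put $D=d^n$ and $\beta_n(x)=\beta(x,\phi^n(x))$. This function is Lipschitz along segments. Theorem~\ref{thm:formula}, \eqref{eq:g} and (S1) give $\partial_{\vv}\beta_n=(D-1)\mu(B_x(\vv))-a$, with $a$ as in Lemma~\ref{lem:clamp}. By that lemma, $a$ differs from $(D-1)\nu_n(B_x(\vv))$ by at most $1$. Integrating along $[x_0,x]$ gives
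\[
(D-1)\int_{[x_0,x]}(\nu_n-\mu)(B_t)\,dt=\beta_n(x_0)-\beta_n(x)+\theta(x),\qquad|\theta(x)|\leq\rho(x_0,x).
\]
Up to an additive constant, $f(z)=\int\rho(x_0,z\wedge_{x_0}x)\,d\Delta f(x)$, with the sign convention of \cite{BR}. Since $\Delta f$ has total mass $0$, it follows that
\[
(D-1)\int f\,d(\nu_n-\mu)=\int(\theta-\beta_n)\,d\Delta f .
\]
Now use the bound for $\beta_n$ in Theorem~\ref{thm:formula}.
\end{proof}

\subsection{Examples}
Fix $t\in K$ with $0<|t|<1$. Each map below has a repelling periodic point in $\hberk$ that is not totally ramified, so it does not have potential good reduction.

\begin{ex}\label{ex:poly}
Let $d\geq3$ and $\phi(z)=z^{d-1}+tz^d$. The Gauss point is fixed with local degree $d-1$. The closed unit disc $S$ maps into itself, so its residue discs lie in the Fatou set. As $\mu$ has no atoms, $\mu(S)=0$. On the other hand,
\[
\nu_n(S)\geq\nu_n(\{\zetaG\})\geq\frac{(d-1)^n-1}{d^n-1}.
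\]
\end{ex}

\begin{ex}\label{ex:quad}
Let $\phi=h/t$ with $h(z)=z/(z^2+1)$. Quadratic maps of this kind are studied by Kiwi \cite{Ki}. We have $\phi^2=h/(h^2+t^2)$, which reduces to $z+1/z$. So $\phi^2$ fixes $\zetaG$ with local degree $2$. For the sector $S=\{\zetaG\}$ and even $n$, we get $\mu(S)=0$ and $\nu_n(S)\geq(2^{n/2}-1)/(2^n-1)$.
\end{ex}

\section{Barycenters}\label{sect:bary}

\subsection{Preliminary Results}
Let $r$ denote the retraction onto $\Bary(\mu)$. Theorem~\ref{thm:main} has the following consequence. Its last assertion is \cite[Theorem 3{[A]}]{Ja1}, which we reprove in order to cover all characteristics.

\begin{cor}\label{cor:approx}
At a point of $M_n$, every direction has $\mu$-mass at most $\frac12+\epsilon_n$. If every direction at a point $A$ has $\mu$-mass less than $\frac12-\epsilon_n$, then $M_n=\{A\}$. Finally, $\sup_{x\in M_n}\rho(x,r(x))\to0$.
\end{cor}

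\begin{proof}
The first two assertions follow from Theorem~\ref{thm:main}, since $M_n=\Bary(\nu_n)$. For the third, fix $\epsilon>0$ and consider the closed discs $E(r(z),z)$ with $\rho(z,r(z))=\epsilon$. They are pairwise disjoint. Each has mass less than $1/2$, because the direction at $z$ toward $\Bary(\mu)$ has mass greater than $1/2$. Hence their masses are bounded by some $\theta<1/2$. A point $x$ with $\rho(x,r(x))\geq\epsilon$ lies in one of these discs, so it has a direction of mass at least $1-\theta$. Such a point is not in $M_n$ once $\epsilon_n<\frac12-\theta$.
\end{proof}

For the rest of the section, $\Bary(\mu)=[A,A']$ with $A\neq A'$. Put $I=(A,A')$, with length $|I|$, so that $U=r^{-1}(I)$. Each of the two closed discs complementary to $U$ has mass at least $1/2$. So both have mass $1/2$, and $\mu(U)=0$. In particular $U$ lies in the Fatou set.

Let $\pi$ be the retraction onto $\cC$. Note that $[A,A']\subseteq\cC$. For $x\in I$, the quantity $\rho(x,y)-g(y)$ does not change when $y$ is replaced by $\pi(y)$, since both terms grow with slope $1$ as $y$ leaves $\cC$. Also $g$ is constant on $[A,A']$. So \eqref{eq:formula} gives
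\begin{equation}\label{eq:onI}
d^{-n}\ordRes_{\phi^n}(x)=\mathrm{const}+\rho\bigl(x,\pi(\phi^n(x))\bigr)-g\bigl(\pi(\phi^n(x))\bigr)\qquad(x\in I).
\end{equation}
By convexity, $P_n=r(M_n)$ is the set where $\ordRes_{\phi^n}$ attains its minimum on $[A,A']$. Thus $P_n$ is determined by the map $\pi\circ\phi^n|_I$.

The set $U_n=\phi^n(U)$ is open, connected and disjoint from $\mathcal J$, and its boundary lies in $\{\phi^n(A),\phi^n(A')\}$. So it is an open disc or an open annulus. If it is an annulus, then $\phi^n:U\to U_n$ is proper of some degree $m_n$, and it maps $I$ onto the skeleton $I_n$ of $U_n$ with constant stretching $m_n$ \cite[Chapter 9]{BR}.

Call $n$ \emph{separating} if $U_n$ is an annulus and both of its complementary discs have positive mass. In that case $I_n\subseteq\cC$. If $n$ is not separating, then $U_n$ lies in a single component of $\Omega$, and no later index is separating. Then $\pi$ is constant on $U_n$, and \eqref{eq:onI} gives
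\begin{equation}\label{eq:nonsep}
P_n=r(U_n),\quad\text{a single point.}
\end{equation}

\subsection{Asymptotics of $\MinResLoc(\phi^n)$}

We use Rivera-Letelier's classification of periodic Fatou components (\cite{RL}; see \cite[Chapter 9]{Ben}). Such a component $V$ is of one of two kinds. Either all orbits in $V$ converge to an attracting cycle of type I points, or $V$ is an open affinoid, with finitely many boundary points, which some iterate of $\phi$ maps onto itself with degree $1$.

\begin{lemma}\label{lem:preper}
If the Fatou component containing $U$ is preperiodic, then the sequence of maps $\pi\circ\phi^n|_I$ is eventually periodic.
\end{lemma}

\begin{proof}
Suppose first that the orbit of a point $x\in I$ converges to an attracting cycle. The cycle lies in the open set $\Omega$. So for large $n$, the point $\phi^n(x)$ lies in the component of $\Omega$ containing the corresponding point of the cycle. Such an $n$ is not separating, so all of $U_n$ lies in that component. The claim follows.

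Otherwise $U_n$ eventually lies in a cycle of open affinoids. Choose $k$ such that $\phi^k$ maps each affinoid $V$ of the cycle onto itself with degree $1$ and fixes each point of $\partial V$. Then $\phi^k$ is a $\rho$-isometry on $V\cap\hberk$, so it fixes the convex hull $\Sigma$ of $\partial V$ pointwise and preserves the retraction onto $\Sigma$. We have $\partial V\subseteq\mathcal J$, and $V\setminus\Sigma$ is a union of open discs in the Fatou set. So this retraction agrees with $\pi$ on $V$. Therefore $\pi\circ\phi^{n+k}=\pi\circ\phi^n$ on $I$ for all large $n$.
\end{proof}

\begin{lemma}\label{lem:sep}
If every $n$ is separating, then the Fatou component containing $U$ is preperiodic.
\end{lemma}

\begin{proof}
Let $\alpha_n\in(0,\frac12]$ be the smaller of the masses of the two discs complementary to $U_n$. At a point of $I_n$, the two directions along $I_n$ have masses $\alpha_n$ and $1-\alpha_n$. Applying \eqref{eq:mass} at a point of $I$ gives $d^n/2=s+m_n\alpha_n$ with $s$ an integer. Hence $m_n\alpha_n\geq1/2$.

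The segment $I_n$ has length $m_n|I|$, and at least half of it lies on the path from $A$ to one of its endpoints. With $c=c(A)$, the definition \eqref{eq:c} gives $\frac12m_n|I|\,\alpha_n\leq c$. Thus
\begin{equation}\label{eq:pinch}
\tfrac12\leq m_n\alpha_n\leq2c/|I|\qquad\text{for all }n .
\end{equation}

The map $\phi:U_n\to U_{n+1}$ has degree $m_{n+1}/m_n$. Applying \eqref{eq:mass} to $\phi$ at a point of $I_n$, we get
\[
d\,\alpha_n=s+\frac{m_{n+1}}{m_n}\,\alpha',\qquad\alpha'\in\{\alpha_{n+1},1-\alpha_{n+1}\}.
\]
If $\alpha_n<1/(2d)$, this forces $s=0$ and $\alpha'=\alpha_{n+1}$, so that $m_{n+1}\alpha_{n+1}=d\,m_n\alpha_n$. By \eqref{eq:pinch}, that cannot happen for all large $n$. So $\alpha_n\geq1/(2d)$ for infinitely many $n$, and for these $m_n\leq4dc/|I|$. The sequence $(m_n)$ is nondecreasing, hence bounded. By \eqref{eq:pinch} again, there is $\eta>0$ with $\alpha_n\geq\eta$ for all $n$.

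Every $y\in I_n\setminus\{A\}$ therefore belongs to the set
\[
Y=\{y\in\hberk\setminus\{A\}:\mu(E(A,y))\geq\eta\}.
\]
A point $y\in Y$ satisfies $\eta\,\rho(A,y)\leq\beta(A,y)\leq c$. At most $1/\eta$ points of $Y$ lie at a given distance from $A$, since the corresponding discs are disjoint. So $Y$ has total length at most $c/\eta^2$. Each $I_n$ has length at least $|I|$, and hence two of these segments meet. The corresponding sets $U_n$ lie in the same Fatou component, which is then periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bary}]
The assertion about the Hausdorff distance follows from Corollary~\ref{cor:approx}. If the Fatou component containing $U$ is preperiodic, then $(P_n)$ is eventually periodic by Lemma~\ref{lem:preper} and \eqref{eq:onI}.

Suppose that the component wanders. By Lemma~\ref{lem:sep}, all large $n$ are nonseparating, and for these $P_n=r(U_n)$ by \eqref{eq:nonsep}. This point is not in $I$, since otherwise $U_n\subseteq U$ and the component would be periodic. This proves [B]. For such an $n$, apply \eqref{eq:mass} at a point of $I$ in a direction along $I$. The image point lies in $\Omega$, so $\mu(B')\in\{0,1\}$, and $d^n/2$ is an integer. Hence $d$ is even, which completes the proof of [A].

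Part [C] follows from the two examples below. In each of them $(P_n)$ has no limit, and so neither does $(M_n)$.
\end{proof}

\subsection{Examples: The Failure of Convergence}
Again fix $t\in K$ with $0<|t|<1$. We write $\zeta_{0,\tau}$ for the point attached to the disc $|z|\leq\tau$.

\begin{ex}[Odd degree]
Let $d=2k+1$ with $k\geq1$, and let
\[
\phi(z)=\frac{(z-t)^k}{z^{k+1}(1-tz)^k}.
\]
On the annulus $|t|<|z|<|t|^{-1}$ we have $|z\phi(z)-1|<1$. So this annulus maps to itself and has mass $0$, and $\phi(\zeta_{0,\tau})=\zeta_{0,1/\tau}$ with local degree $1$ for $|t|<\tau<|t|^{-1}$.

Let $\alpha$ be the mass of the disc $|z|\leq|t|$. At $\zetaG$, the direction toward $0$ maps to the direction toward $\infty$. It contains $k$ zeros of $\phi$, so its surplus is $k$. By \eqref{eq:mass}, $d\,\alpha=k+(1-\alpha)$, and so $\alpha=1/2$. Hence $\Bary(\mu)$ contains $I'=[\zeta_{0,|t|},\zeta_{0,1/|t|}]$.

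On $I'$, formula \eqref{eq:formula} reads $d^{-n}\ordRes_{\phi^n}(x)=\mathrm{const}+\rho(x,\phi^n(x))$. By convexity, $P_n=\{\zetaG\}$ for odd $n$, and $P_n\supseteq I'$ for even $n$.
\end{ex}

\begin{ex}[Even degree]
Let $d=2k$ with $k\geq2$, and let
\[
\phi(z)=\left(\frac t{z(z-1)}\right)^k .
\]
The open discs $V=\{|z|<|t|\}$ and $V'=\{|z|>1\}$ satisfy $\phi(V)\subseteq V'$ and $\phi(V')\subseteq V$. So both lie in $\Omega$.

Let $x=\zeta_{0,\tau}$ with $|t|^{1-1/k}<\tau\leq1$. Then $\phi(x)\in V$, so a direction at $\phi(x)$ has mass $1$ if it contains $\infty$, and mass $0$ otherwise. By \eqref{eq:arg} and \eqref{eq:mass}, the mass of a direction at $x$ is the number of poles of $\phi$ in it, divided by $d$. The direction toward $0$ therefore has mass $1/2$, and so $x\in\Bary(\mu)$. The same argument applies with the pole $1$ in place of the pole $0$. Thus $\Bary(\mu)$ is a segment with $\zetaG$ in its interior, and it leaves $\zetaG$ in the directions of $0$ and $1$.

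The point $\phi^n(\zetaG)$ lies in $V$ for odd $n$ and in $V'$ for even $n\geq2$. So no $n\geq1$ is separating. By \eqref{eq:nonsep}, $P_n=\{r(0)\}\neq\{\zetaG\}$ for odd $n$, while $P_n=\{r(\infty)\}=\{\zetaG\}$ for even $n$.
\end{ex}

\end{document}
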